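\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{Main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sha}{\mathbb{III}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}
\title{A Formula for the Class Group of a Torus over an Arithmetic Scheme}
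\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the class group of an arbitrary torus over the function field of a normal arithmetic scheme of any dimension and characteristic. The answer is given in terms of the \'etale cohomology of the character module, and in terms of the homology of a finite Galois group. In dimension one it contains Tran's formula for the $S$-class number. We also obtain a version for reductive groups over global fields and determine exactly when it holds.
\end{abstract}

\section{Introduction}
Let $X$ be a normal integral scheme, separated and of finite type over $\Z$, of dimension $d\geq 1$ and with function field $K$. Let $T$ be a torus over $K$ with character group $\hat T$ and cocharacter group $M$. Fix a regular dense open $U\subset X$ over which $T$ extends to a torus.

A \emph{curve} is a closed integral subscheme $C\subset U$ of dimension one. Its function field $k(C)$ is a global field. A \emph{place} of $U$ is a place $v$ of some $k(C)$, and $F_v$ is the completion. We write $v|x$ if $v$ is non-archimedean and its centre is the closed point $x\in X$. Let $S$ be the set of places with no centre on $X$. It is empty only when $X$ is a proper variety over a finite field. Put $U_x=\Spec(O^h_{X,x})\times_XU$ and $\hat T_x=H^0(U_x,\hat T)$, and set
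\[ T_\A=\bigoplus_C T(\A_{k(C)}),\qquad T_{\A,X}=\Big\{t\in T_\A:\ \prod_{v|x}|\chi(t_v)|_v=1\ \text{ for all $x$ and all }\chi\in\hat T_x\Big\},\]
\[ Cl_X(T)=T_\A\Big/\Big(T_{\A,X}\cdot\bigoplus_CT(k(C))\Big).\]
For $X=\Spec(O_{K,S})$ this is Ono's $S$-class group $Cl_S(T)$ \cite{Ono61}. If $X$ is regular and $T$ has good reduction, it is the Chow group of zero-cycles with coefficients in $T$ (Proposition \ref{prop_chow}). In particular $Cl_X(\Gm)=CH_0(X)$ for regular $X$.

Cup product gives maps $\gamma_x:\hat T_x\otimes H^2(\F_x,\Z)\to\prod_{v|x}H^2(F_v,\hat T)$, where $\F_x$ is the residue field. Consider the restriction map
\[ \Psi:H^2_{et}(U,\hat T)\to\prod_{v\in S}H^2(F_v,\hat T)\times\prod_x\cok\gamma_x ,\]
and let $\Sha^2(\hat T)\subset\ker\Psi$ be the group of classes that vanish at every place.

Let $L$ be the splitting field of $T$ and $U_L\to U$ the corresponding \'etale covering. Let $E/L$ be the largest abelian extension, \'etale over $U_L$, in which all non-archimedean places are unramified and all places above $S$ split completely. When $S\neq\emptyset$ the group $\cG=\Gal(E/K)$ is finite (Lemma \ref{lemma_E}), and we use the following subgroups of $H_1(\cG,M)$.
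\begin{itemize}
\item $\cH_v$ is the image of $H_1(D_v,M)$, where $D_v\subset\cG$ is a decomposition group of $v$.
\item Let $W_x$ be the intersection of $\cG\times\Z$ with the image of $\pi_1(U_x)$ in $\cG\times\Gal(\bar\F_x/\F_x)=\cG\times\hat\Z$. For $v|x$, define $W_v\subset W_x$ in the same way from $G_{F_v}$. Let $A_x\subset H_1(W_x,M)$ be the sum of the images of the $H_1(W_v,M)$, $v|x$. Then $\cB_x$ is the image of the torsion subgroup of $A_x$.
\end{itemize}
The order of a finite group $A$ is written $[A]$, and $A^D=\Hom(A,\Q/\Z)$ for any abelian group $A$.

\begin{Main}
The group $Cl_X(T)$ is finitely generated and independent of $U$, and there is a canonical exact sequence
\begin{equation}\label{eqn_dual}
0\to\Sha^2(\hat T)\to\ker\Psi\to Cl_X(T)^D\to0 .
\end{equation}
If $S\neq\emptyset$, then these three groups are finite, the class number is $h_{T,X}=[\ker\Psi]/[\Sha^2(\hat T)]$, and
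\begin{equation}\label{eqn_main}
Cl_X(T)\simeq\frac{\sum_{\text{all }v}\cH_v}{\sum_{v\in S}\cH_v+\sum_{x\in X\setminus U}\cB_x}.
\end{equation}
\end{Main}

Tran \cite{Tra16} expressed the order of $Cl_S(T)$, for a number field $K$, through the group $Ext^1(j_*\hat T,\Gm)$. The Main Theorem implies his formula, over every global field (Corollary \ref{cor_tran}). It also gives the structure of the group, replaces the $Ext$-group by the homology of a finite group, and holds in every dimension.

The closest earlier results either have a one-dimensional base or concern $\Gm$. Over global fields, Gonz\'alez-Avil\'es studied class groups of N\'eron models of tori \cite{GA10} and of reductive group schemes \cite{GA13}. Demarche \cite{Dem11} proved a duality between class groups and Brauer groups over number fields. Geisser--Suzuki \cite{GS22} and Morin \cite{Mor22} developed the link with special values of $L$-functions. For $d=1$ the sequence \eqref{eqn_dual} is a short consequence of the duality theorems of Tate, Nakayama and Langlands. For $T=\Gm$ and $X$ regular it is the unramified class field theory of Bloch, Kato and Saito. We use that theory in the form given by Wiesend \cite{Wie07} and Kerz--Schmidt \cite{KS09}, and our definition of $Cl_X(T)$ combines Wiesend's with Ono's. We know of no earlier result of this kind for non-split tori in dimension $d\geq2$.

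The new difficulty is that tori satisfy neither the Hasse principle nor weak approximation. A character of $Cl_X(T)$ gives a cohomology class on each curve, but this class is not unique and is not controlled by the closed points of $U$. We reduce to finitely many candidates for a global class, and then construct one curve which detects the failure of every wrong candidate. The use of curves with prescribed local behaviour and full monodromy is borrowed from \cite{Eke90}, \cite{KS09} and \cite{Dri12}.

In dimension one, \eqref{eqn_main} has a non-commutative version.

\begin{thm}\label{thm_red}
Let $K$ be a global field and $S$ a finite non-empty set of places containing the archimedean ones. Let $G$ be a connected reductive $K$-group whose algebraic fundamental group $M$ is split by the finite Galois extension $L/K$. Let $E/L$ be the largest abelian extension that is unramified at the finite places and completely split at the finite places above $S$. Define $\cG=\Gal(E/K)$ and $\cH_v$ as above, and let $\mathcal I_v$ be the image of $H_1(I_v,M)$ in $H_1(\cG,M)$, where $I_v$ is the inertia group. For $v\in S$ let $\mathcal R_v=\cH_v$, unless $v$ is real, in which case $\mathcal R_v\subset \cH_v$ is the image of $G(K_v)$ defined in Section 6.

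For every compact open product $\cP=\prod_{v\notin S}P_v$ of parahoric subgroups there is a natural surjection
\begin{equation}\label{eqn_red}
G(K)\backslash G(\A_K)/G(K_S)\cP\longrightarrow\frac{\sum_{\text{all }v}\cH_v}{\sum_{v\in S}\mathcal R_v+\sum_{v\notin S}\mathcal I_v}.
\end{equation}
It is bijective for all $\cP$ if and only if $G_1(K_S)$ is non-compact for every $K$-simple factor $G_1$ of the adjoint group of $G$.
\end{thm}

This makes the duality of \cite{Dem11} explicit at parahoric level, in all characteristics. It is in the spirit of Borovoi's formula for the defect of weak approximation \cite{Bor24}.

Section 2 collects the results we quote, Section 3 constructs the curves, and Section 4 proves the Main Theorem. In Section 5 we deduce the formula of Tran and a higher-dimensional form of Ono's formula for norm tori. We also show there that for $d\geq 2$ the group $\ker\Psi$ cannot be replaced by the cohomology of $j_*\hat T$ on $X$. Section 6 proves Theorem \ref{thm_red}.

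\section{Preliminaries}
\subsection{Class Groups}
Choose a normal scheme $\bar X$, proper over $\Z$, which contains $X$ as a dense open subscheme. Define $U_x$ for every closed point $x\in\bar X$ as before, and put $U_\infty=U$. Each $U_x$ is normal and connected. For $x\neq\infty$ the map $\deg:\pi_1(U_x)\to\Gal(\bar\F_x/\F_x)=\hat\Z$ is surjective.

A \emph{local point} is a morphism $P:\Spec F\to U$ with $F$ a local field. If $F$ is non-archimedean, $P$ extends to $\Spec O_F\to\bar X$, and its \emph{centre} is the image of the closed point. If $F$ is archimedean, its centre is $\infty$. A local point with centre $x$ factors canonically through $U_x$. Places are local points, and $S$ consists of the places whose centre is not in $X$. Every closed point of $\bar X$ lies on the closure of a curve, and archimedean places exist when $\chr K=0$. So $S=\emptyset$ exactly when $X$ is a proper variety.

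Put $\Lambda_x=\Hom(\hat T_x,\Z)$. For $v|x$ let $f_v$ be the residue degree of $v$ over $x$. Define
\[ \dv:T_\A\to\bigoplus_{x\in X}\Lambda_x,\qquad \dv(t)_x(\chi)=\sum_{v|x}f_v\,\mathrm{ord}_v\chi(t_v).\]
Its kernel is $T_{\A,X}$. This kernel contains $T(F_v)$ for $v\in S$, and the maximal compact subgroup $T_v^c$ of $T(F_v)$ for every $v$.

\begin{lemma}\label{lemma_dvr}
Let $A$ be a regular local ring of positive dimension and $0\neq g\in A$. Then $A$ has a quotient which is a discrete valuation ring and in which $g\neq0$.
\end{lemma}
\begin{proof}
Suppose $\dim A\geq2$, and let $f,t$ be part of a regular system of parameters. The elements $f-t^e$, $e\geq1$, are pairwise non-associate primes, so only finitely many of them divide $g$. Pass to the quotient by one that does not, and use induction.
\end{proof}

\begin{prop}\label{prop_chow}
Suppose $U=X$, and let $\varphi_x$ be the Frobenius at $x$. Then
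\[ Cl_X(T)=\cok\Big(\bigoplus_CT(k(C))\to\bigoplus_xM^{\varphi_x}\Big).\]
\end{prop}
\begin{proof}
The natural map $M^{\varphi_x}\to\Lambda_x$ is injective. For $v|x$ and $f=f_v$, we have $T(F_v)/T_v^c=M^{\varphi_x^f}$, and $\dv$ sends $m$ to the image of $\sum_{i<f}\varphi_x^im$. By Lemma \ref{lemma_dvr}, some $v|x$ has $f_v=1$. So the image of $\dv$ is $\bigoplus_x M^{\varphi_x}$.
\end{proof}

\subsection{Duality for Tori}
Put $N=M^D=\hat T\otimes\Q/\Z$. On a connected normal noetherian $U$-scheme $Z$, the sheaf $\hat T\otimes\Q$ has no higher cohomology, so
\[ H^2_{et}(Z,\hat T)=H^1(\pi_1(Z),N).\]
We make this identification throughout. We often use that inflation is injective on $H^1$, and that $H^1(\Delta,N)=H_1(\Delta,M)^D$ for any group $\Delta$ acting on $M$. The latter group is finite when $\Delta$ is.

We have $\hat T_x\otimes H^2(\F_x,\Z)=\hat T_x\otimes\Q/\Z=\Lambda_x^D$. For $a$ in this group, let $\gamma(a)\in H^2(U_x,\hat T)$ be the class of the cocycle $g\mapsto\deg(g)a$. Then $\gamma_x(a)=(\gamma(a)_v)_{v|x}$.

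\begin{thm}\label{thm_TN}
Let $T$ be a torus over a field $F$.
\begin{enumerate}
\item If $F$ is local, the cup product pairing $\langle\ ,\ \rangle$ identifies $H^2(F,\hat T)$ with the group of continuous characters of finite order of $T(F)$.
\item If $F$ is global, the continuous characters of finite order of $T(\A_F)/T(F)$ are exactly the maps $t\mapsto\sum_v\langle t_v,c_v\rangle$ with $c\in H^2(F,\hat T)$.
\item If $F$ is global and $\Sigma$ is a finite non-empty set of places containing the archimedean ones, then $Cl_\Sigma(T)$ is finite.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[I.2 and I.4]{Mil06} and \cite{Lan97} for (1) and (2), and \cite{Ono61}, \cite{Con12} for (3).
\end{proof}

By functoriality in $\chi:T\to\Gm$ and local class field theory,
\begin{equation}\label{eqn_local}
\langle t,\gamma(a)_v\rangle=a(\dv(t)_x)\qquad\text{for }v|x,\ t\in T(F_v),\ a\in\Lambda_x^D .
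\end{equation}

\subsection{Higher Class Field Theory}
Let $V$ be a regular integral scheme, separated and of finite type over $\Z$. Wiesend's class group is
\[ \mathcal C_V=\cok\Big(\bigoplus_{C\subset V}k(C)^*\to Z_0(V)\oplus\bigoplus_wF_w^*\Big),\]
where $w$ runs over the places of $V$ with no centre on $V$. It has the quotient of the direct sum topology. Frobenius elements and the local reciprocity maps define $\rho:\mathcal C_V\to\pi_1^{ab}(V)$. A covering is \emph{tame} if it is tamely ramified at all non-archimedean places, and $\pi_1^{t,ab}(V)$ classifies the tame abelian coverings.

\begin{thm}[\cite{Wie07}, \cite{KS09}]\label{thm_KS}
\leavevmode
\begin{enumerate}
\item If $V$ is flat over $\Z$, then $\rho$ is surjective, and the open subgroups of $\mathcal C_V$ are the preimages of those of $\pi_1^{ab}(V)$. The group $\pi_1^{t,ab}(V)$ is finite.
\item If $V$ is a variety over $\F_p$, then $\pi_1^{t,ab}(V)\to\Gal(\bar\F_p/\F_p)=\hat\Z$ has finite kernel. The map $\rho$ identifies the quotient of $\mathcal C_V$ by the principal units of all the $F_w$ with the preimage of $\Z$.
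\item An \'etale covering of a dense open subscheme of $V$ which is unramified at all non-archimedean places extends to an \'etale covering of $V$.
\end{enumerate}
\end{thm}
\begin{proof}
The reciprocity statements are the main theorems of \cite{KS09}. The finiteness statements are Theorems 2.7 and 2.8 there, and (3) follows from Proposition 2.3 there.
\end{proof}

In both (1) and (2), a homomorphism $\mathcal C_V\to\Q/\Z$ comes from a continuous character of $\pi_1(V)$ provided that it kills $O_w^*$ for non-archimedean $w$ and $F_w^*$ for archimedean $w$.

\section{Curves with Prescribed Local Behaviour}
Let $x$ be a closed point of $\bar X$ or $\infty$, and let $\xi\in H^2(U_x,\hat T)$. For a local field $F$, let $\Omega(F,\xi)$ be the set of $P\in U(F)$ with centre $x$ such that $P^*\xi\neq0$.

\begin{lemma}\label{lemma_open}
\leavevmode
\begin{enumerate}
\item $\Omega(F,\xi)$ is open in $U(F)$ for the topology of $F$.
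\item If $\xi$ is non-zero at some place with centre $x$, then $\Omega(F,\xi)\neq\emptyset$ for some $F$ with $\chr F=\chr K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\xi$ is inflated from $H^1(\Delta,N)$ for a finite Galois covering $\tilde U\to U_x$ with group $\Delta$. Let $W$ be the disjoint union of the coverings $\tilde U/H$, where $H$ runs over the subgroups of $\Delta$ on which $\xi$ vanishes. Since inflation is injective, $P^*\xi=0$ if and only if $P$ lifts to $W$.

(1) A finite morphism induces a proper map on $F$-points, so its image is closed. This settles the case $x=\infty$. Otherwise $W$ comes from an \'etale covering of $X'\times_{\bar X}U$, where $(X',x')$ is an \'etale neighbourhood of $x$ with the same residue field. The points of $\bar X(O_F)$ with centre $x$ form an open set. By Hensel's lemma it is homeomorphic to the set of points of $X'(O_F)$ with centre $x'$. Now apply the same remark.

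(2) We may assume that $\chr K=0$ and that $\xi_v\neq0$ for a place $v$ of a curve $C$ of characteristic $p$. Let $\eta$ be the generic point of $C$. By Lemma \ref{lemma_dvr}, $O_{U,\eta}$ has a quotient which is a discrete valuation ring of characteristic zero. It is the local ring at $\eta$ of an integral closed subscheme of $\bar X$ of dimension two.

Resolve the singularities of this subscheme \cite{Lip78}, and blow up closed points until the closure of $\eta$ is regular. Then $v$ is a closed point of that closure. The completed local ring $A$ of the surface at $v$ is regular of characteristic zero, and has parameters $f,t$ with $A/(f)=O_v$. The map $\Spec A\to\bar X$ sends the closed point to $x$ and the prime $(f)$ into $U$. So for some $g\in A\setminus(f)$ we obtain a map $\Spec A[1/g]\to U_x$.

Let $B$ be the finite \'etale $A[1/g]$-algebra obtained from $W$. Choose $\theta\in B$ whose image generates the \'etale $F_v$-algebra $B\otimes F_v$. After multiplying $\theta$ by a power of $g$, its characteristic polynomial $h$ has coefficients in $A$. Since $v$ does not lift to $W$, the polynomial $h$ has no root in $O_v$. As $O_v$ is compact, $h$ has no root in $O_v/(t^e)=A/(f,t^e)$ for all large $e$.

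Choose such an $e$ with $f-t^e\nmid pg$. Then $O=A/(f-t^e)$ is the valuation ring of a local field $F$ of characteristic zero. The map $\Spec F\to\Spec A[1/g]$ gives a local point $P$ with centre $x$. A lift of $P$ to $W$ would give a root of $h$ in $F$, hence in $O$, hence in $O/(t^e)=A/(f,t^e)$. So there is no lift, and $P\in\Omega(F,\xi)$.
\end{proof}

\begin{prop}\label{prop_curve}
Let $V\to U$ be a connected \'etale covering and $U_0\subset U$ a dense open subscheme. For $1\leq i\leq n$, let $\xi_i\in H^2(U_{x_i},\hat T)$ be non-zero at some place with centre $x_i$. Then there is a curve $C$ meeting $U_0$ such that
\begin{enumerate}
\item $V\times_U\Spec k(C)$ is connected;
\item for each $i$, the field $k(C)$ has a place with centre $x_i$ at which $\xi_i$ is non-zero.
\end{enumerate}
\end{prop}
\begin{proof}
If $d=1$, take $C=U$. Let $d\geq2$. By Lemma \ref{lemma_open}, there are local fields $F_i$ of the same characteristic as $K$ such that $\Omega_i=\Omega(F_i,\xi_i)$ is open and non-empty.

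\emph{Reduction to affine space.} Let $R$ be the image of $\Z$ in $K$. The field $K$ is separably generated over its prime field. So after shrinking $U_0$ there is a finite \'etale map $\pi:U_0\to B$ onto a dense open $B\subset\A^m_R$. Here $m=d-1$ in characteristic zero and $m=d$ otherwise. As $U\otimes_RF_i$ is smooth, $U_0(F_i)$ is dense in $U(F_i)$. Hence $\Omega_i'=\pi(\Omega_i\cap U_0(F_i))$ is a non-empty open subset of $F_i^m$.

Let $\tilde V\to B$ be a connected Galois covering which dominates $V\times_UU_0$, and let $\Delta$ be its group. By the Chebotarev theorem \cite[Proposition 1.3]{KS09}, each conjugacy class of $\Delta$ is the Frobenius class of a closed point $b\in B$. Take a local field $F$ with residue field $\F_b$ and $\chr F=\chr K$, together with the non-empty open set of points of $B(O_F)$ which reduce to $b$. Add one such pair for each conjugacy class to the list $(F_i,\Omega_i')$.

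\emph{A global field.} There is a global field $k$ with distinct places whose completions are the fields $F_i$ of the enlarged list. Indeed, each $F_i$ is a finite separable extension of a completion of $k_0$, where $k_0$ is $\Q$ or $\F_p(t)$. At each place of $k_0$ that occurs, form the product of the relevant $F_i$. Add trivial factors so that all these algebras have the same degree, and at one further place prescribe a field extension of that degree. Now approximate defining polynomials simultaneously and apply Krasner's lemma.

\emph{A global point.} By weak approximation there is a point $Q=(q_1,\dots,q_m)\in k^m$ lying in every $\Omega_i'$. We may assume that its coordinates generate $k$. To see this, put $k_1=\Q$ in characteristic zero. In characteristic $p$, first arrange that $q_1\notin k^p$, which is possible because the non-$p$-th powers form a dense open subset of a local field, and put $k_1=\F_p(q_1)$. In both cases $k/k_1$ is finite separable, say $k=k_1(\theta)$. Infinitely many $\epsilon\in k_1$ are so small at the chosen places that $q_m$ may be replaced by $q_m+\epsilon\theta$. Each of the finitely many proper intermediate fields contains at most one of these elements. So one of them generates $k$ over $k_1$.

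Thus $Q$ is a point of $B$ with residue field $k$. The image of $G_k$ in $\Delta$ meets every conjugacy class, so it is all of $\Delta$. Hence the fibres of $U_0$ and of $V\times_UU_0$ over $Q$ are spectra of fields. Let $C$ be the closure in $U$ of the point of $U_0$ above $Q$. It is a curve satisfying (1).

For $i\leq n$, some point of $\Omega_i$ lies over $Q$. This point is a $k$-embedding $k(C)\to F_i$. Its image is dense, so it is a place of $k(C)$ with the property required in (2).
\end{proof}

\section{Proof of the Main Theorem}
The key step is a local-global principle along curves.

\begin{thm}\label{thm_glue}
Let $a_x\in\Lambda_x^D$ be given for every closed point $x\in X$. Put $\gamma_v=\gamma(a_x)_v$ for $v|x$ and $\gamma_v=0$ for $v\in S$. Suppose that for every curve $C$ there is $c_C\in H^2(k(C),\hat T)$ with $(c_C)_v=\gamma_v$ at all places of $k(C)$. Then there is $c\in H^2_{et}(U,\hat T)$ with $c_v=\gamma_v$ at all places of $U$.
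\end{thm}
\begin{proof}
\emph{Step 1: the split case.} Over $U_L$ the module $N$ is a trivial module $(\Q/\Z)^r$. For a curve $C'\subset U_L$ above $C$, the restriction of $c_C$ is therefore a homomorphism $\phi_{C'}:G_{k(C')}\to N$. By hypothesis it is unramified at all non-archimedean places and trivial at the archimedean ones. For a closed point $y\in U_L$ above $x$, put $\phi(y)=[\F_y:\F_x]a_x\in N$. If $w$ is a place of $k(C')$ with centre $y$, then $\phi_{C'}$ sends its Frobenius to $f_w\phi(y)$.

Define a homomorphism to $N$ by $y\mapsto\phi(y)$ on $Z_0(U_L)$, and by $\phi_{C'}$ composed with the local reciprocity map on each $F_w^*$. By the reciprocity law for $k(C')$, it kills $k(C')^*$. So it factors through $\mathcal C_{U_L}$. By Theorem \ref{thm_KS}, it comes from a continuous homomorphism $\phi:\pi_1(U_L)\to N$. For each $C'$, the restriction of $\phi$ to $G_{k(C')}$ agrees with $\phi_{C'}$ on almost all Frobenius elements, so the two are equal.

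\emph{Step 2: finitely many candidates.} Choose a connected Galois covering $V\to U$, with group $\Delta$, which dominates $U_L$ and kills $\phi$. Let $C$ be a curve such that $V\times_U\Spec k(C)$ is connected. Then $G_{k(C)}\to\Delta$ is surjective, and $c_C$ vanishes on its kernel. So $c_C$ is the pull-back of an element of the finite group $H^1(\Delta,N)$.

\emph{Step 3: one of them works.} Suppose that no $c\in H^1(\Delta,N)$ has the required property. For each $c$ choose a place $v$ with $c_v\neq\gamma_v$, and let $x_c$ be its centre. Define $\xi_c\in H^2(U_{x_c},\hat T)$ by $\xi_c=c-\gamma(a_{x_c})$ if $x_c\in X$, and by $\xi_c=c$ otherwise.

Apply Proposition \ref{prop_curve} to $V$ and the finitely many classes $\xi_c$. We obtain a curve $C$ to which Step 2 applies, and such that every $c\in H^1(\Delta,N)$ satisfies $c_v\neq\gamma_v$ at some place $v$ of $k(C)$. But by Step 2, one of these classes pulls back to $c_C$. This is a contradiction.
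\end{proof}

\begin{thm}\label{thm_dual}
The pairing $\langle t,c\rangle=\sum_v\langle t_v,c_v\rangle$ between $T_\A$ and $H^2_{et}(U,\hat T)$ induces the exact sequence \eqref{eqn_dual}.
\end{thm}
\begin{proof}
By Theorem \ref{thm_TN}, the character $\langle\ ,c\rangle$ kills every $T(k(C))$, and it is zero if and only if $c\in\Sha^2(\hat T)$. If $c\in\ker\Psi$, choose $a_x$ with $(c_v)_{v|x}=\gamma_x(a_x)$. By \eqref{eqn_local}, we have $\langle\ ,c\rangle=a\circ\dv$ for $a=(a_x)$. So this character kills $T_{\A,X}$, and we obtain an injection $\ker\Psi/\Sha^2(\hat T)\to Cl_X(T)^D$.

Conversely, let $\omega$ be a character of $Cl_X(T)$. Since $\Q/\Z$ is injective, $\omega=a\circ\dv$ for some $a=(a_x)\in\prod_x\Lambda_x^D$. Define $\gamma_v$ as in Theorem \ref{thm_glue}. By \eqref{eqn_local}, the restriction of $\omega$ to $T(F_v)$ is $\langle\ ,\gamma_v\rangle$.

For a curve $C$, the restriction of $\omega$ to $T(\A_{k(C)})$ kills $T(k(C))$ and the open subgroup $\prod_{v\in S}T(F_v)\times\prod_{v\notin S}T_v^c$, where $v$ runs over the places of $k(C)$. The quotient by these subgroups is finitely generated, by Theorem \ref{thm_TN}(3) and the finite generation of the groups $T(F_v)/T_v^c$ at finite places. So the restriction is continuous and of finite order. Parts (1) and (2) of Theorem \ref{thm_TN} then give a class $c_C$ with local components $\gamma_v$. The class $c$ provided by Theorem \ref{thm_glue} lies in $\ker\Psi$ and induces $\omega$.
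\end{proof}

\begin{lemma}\label{lemma_E}
We have $\ker\Psi\subset H^1(\Gal(E/K),N)$. The group $\Gal(E/K)$ is topologically finitely generated, and it is finite if $S\neq\emptyset$. The group $Cl_X(T)$ is finitely generated.
\end{lemma}
\begin{proof}
The restriction of $c\in\ker\Psi$ to $\pi_1(U_L)$ is a homomorphism to $N$. It is unramified at all non-archimedean places and trivial at the places above $S$. So $c$ dies over $E$, which gives the inclusion.

The group $\Gal(E/L)$ is a quotient of $\pi_1^{t,ab}(U_L)$, which is described in Theorem \ref{thm_KS}. In characteristic zero it is finite. In characteristic $p$ it is topologically finitely generated, and the decomposition group of any place is open in it. So $E/L$ is finite if some place splits completely.

It follows that $\ker\Psi$, and hence $Cl_X(T)^D$, is countable. An abelian group with an infinite strictly increasing chain of subgroups has uncountably many characters. So $Cl_X(T)$ is finitely generated.
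\end{proof}

\begin{prop}
If $U'\subset U$ is dense and open, the natural map from the class group formed with $U'$ to the class group formed with $U$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\Psi'$ be the map attached to $U'$, and let $c\in\ker\Psi'$. The restriction of $c$ to $\pi_1(U'_L)$ defines a covering which is unramified at all non-archimedean places. This covering extends to $U_L$ by Theorem \ref{thm_KS}(3). So $c$ vanishes on the kernel of $\pi_1(U')\to\pi_1(U)$, and therefore extends uniquely to $U$.

By Proposition \ref{prop_curve}, a class in $H^2(U_x,\hat T)$ which vanishes at all places of $U'$ with centre $x$ vanishes at all places of $U$ with centre $x$. Apply this to $c$ and to the classes $c-\gamma(a_x)$. We find that $\ker\Psi'=\ker\Psi$ and that the two groups $\Sha^2(\hat T)$ coincide. By Theorem \ref{thm_dual}, the dual of the map in question is bijective.
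\end{proof}

Assume now that $S\neq\emptyset$. Then $\ker\Psi$ lies in the finite group $H^1(\cG,N)=H_1(\cG,M)^D$, and the formula for $h_{T,X}$ follows. It remains to prove \eqref{eqn_main}. Conjugation acts trivially on homology, so $\cH_v$ and $\cB_x$ do not depend on base points.

\begin{lemma}\label{lemma_B}
Let $c\in H^1(\cG,N)$. Then $(c_v)_{v|x}$ lies in the image of $\gamma_x$ if and only if $c$ annihilates $\cB_x$. For $x\in U$ we have $\cB_x=0$.
\end{lemma}
\begin{proof}
The projection $W_x\to\Z$ is surjective with finite kernel $I$, and $\hat T_x=\hat T^{W_x}$. Together with the restriction map $M\to\Lambda_x$, this projection induces
\[ \delta:H_1(W_x,M)\to H_1(\Z,\Lambda_x)=\Lambda_x .\]
The map $\delta\otimes\Q$ is bijective, because $H_1(W_x,M\otimes\Q)=H_1(\Z,(M\otimes\Q)_I)$ and $\Z$ acts through a finite quotient. As $\Lambda_x$ is free, $\ker\delta$ is the torsion subgroup of $H_1(W_x,M)$. The character of $H_1(W_x,M)$ defined by the cocycle $\gamma(a)$ is $a\circ\delta$.

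For $v|x$, both $c_v$ and $\gamma(a)_v$ are inflated from the image of $G_{F_v}$ in $\cG\times\hat\Z$. The group $W_v$ is dense in this image. So $c_v=\gamma(a)_v$ if and only if the two classes agree on $W_v$, that is, if and only if they define the same character of $H_1(W_v,M)$. Hence $(c_v)_{v|x}=\gamma_x(a)$ if and only if $c$ and $a\circ\delta$ agree on $A_x$. Such an $a$ exists if and only if $c$ kills $A_x\cap\ker\delta$, which is the torsion subgroup of $A_x$.

If $x\in U$, then $W_x\simeq\Z$, and $H_1(W_x,M)=M^{\varphi_x}$ is torsion free.
\end{proof}

For $c\in H^1(\cG,N)$ we have $c_v=0$ if and only if $c$ annihilates $\cH_v$. So $\Sha^2(\hat T)$ is the annihilator of the numerator of \eqref{eqn_main}. By Lemma \ref{lemma_B}, $\ker\Psi$ is the annihilator of the denominator. Dualizing \eqref{eqn_dual} gives \eqref{eqn_main}, and the Main Theorem is proved. \qed

\section{Class Number Formulas in \'Etale Cohomology}
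Let $j:\Spec K\to X$ be the inclusion of the generic point.

\begin{cor}[\cite{Tra16} for number fields]\label{cor_tran}
Let $K$ be a global field and $X=\Spec(O_{K,S})$ with $S\neq\emptyset$. Let $\Psi^n$ be the map $H^n_{et}(X,j_*\hat T)\to\prod_{v\in S}H^n(K_v,\hat T)$. Then
\[ h_{T,X}=\frac{[Ext^1_X(j_*\hat T,\Gm)]\,[H^1(K,\hat T)]}{[\ker\Psi^1]\,[\Sha^1(T)]\prod_{v\in S}[H^1(K_v,T)]\prod_{v\notin S}[H^0(\hat\Z,H^1(I_v,\hat T))]}.\]
\end{cor}
\begin{proof}
For $v\notin S$, the image of $\gamma_v$ is the image of $H^2(\hat\Z,\hat T^{I_v})=(\hat T^{I_v}\otimes\Q/\Z)_{\hat\Z}$ in $H^2(K_v,\hat T)$. By the localization sequence and excision, a class in $H^2_{et}(U,\hat T)$ comes from $H^2_{et}(X,j_*\hat T)$ exactly when it lies in these images. So $\ker\Psi^2$ maps onto $\ker\Psi$. As $H^2_{et}(U,\hat T)$ injects into $H^2(K,\hat T)$, the Leray spectral sequence of $j$ gives an exact sequence
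\[ 0\to H^1_{et}(X,j_*\hat T)\to H^1(K,\hat T)\to\bigoplus_{v\notin S}H^0(\hat\Z,H^1(I_v,\hat T))\to\ker\Psi^2\to\ker\Psi\to0 .\]
The definition of cohomology with compact support gives
\[ 0\to\ker\Psi^1\to H^1_{et}(X,j_*\hat T)\to\prod_{v\in S}H^1(K_v,\hat T)\to H^2_c(X,j_*\hat T)\to\ker\Psi^2\to0 .\]
All these groups are finite. By Artin--Verdier duality \cite[II.3.1]{Mil06}, $H^2_c(X,j_*\hat T)$ has the same order as $Ext^1_X(j_*\hat T,\Gm)$. By local and global duality \cite[I.2 and I.4.20]{Mil06}, we have $[H^1(K_v,\hat T)]=[H^1(K_v,T)]$ and $[\Sha^2(\hat T)]=[\Sha^1(T)]$. Compare orders in the two sequences and use $h_{T,X}=[\ker\Psi]/[\Sha^2(\hat T)]$.
\end{proof}

\begin{cor}\label{cor_good}
Let $X$ be regular, proper and flat over $\Z$, of any dimension, with $X(\mathbb R)=\emptyset$. Let $Y\to X$ be a connected \'etale Galois covering with group $\Gamma$, and let $T$ be an $X$-torus split by $Y$. Then
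\[ h_{T,X}=\frac{[H^2_{et}(X,\hat T)]}{\big[\ker\big(H^2(\Gamma,\hat T)\to\prod_{g\in\Gamma}H^2(\langle g\rangle,\hat T)\big)\big]}.\]
For the norm torus $T=R^{(1)}_{Y/X}(\Gm)$ this becomes
\[ h_{T,X}=\frac{[CH_0(Y)]\,[\Gamma^{ab}]\,[\ker(H^3_{et}(X,\Z)\to H^3_{et}(Y,\Z))]}{[CH_0(X)]\,[H^3(\Gamma,\Z)]}.\]
\end{cor}
\begin{proof}
Take $U=X$. All places in $S$ are complex and all $\cB_x$ vanish, so $\ker\Psi=H^2_{et}(X,\hat T)$. A class in $\Sha^2(\hat T)$ kills the Frobenius elements of $\pi_1(Y)$, by Lemma \ref{lemma_dvr}. So it lies in $H^1(\Gamma,N)=H^2(\Gamma,\hat T)$. The decomposition groups in $\Gamma$ are cyclic, and every cyclic subgroup occurs by the Chebotarev theorem. This proves the first formula.

For the norm torus, the sequence $0\to\Z\to\Z[\Gamma]\to\hat T\to0$ gives an exact sequence
\[ 0\to(\Gamma^{ab})^D\to H^2_{et}(X,\Z)\to H^2_{et}(Y,\Z)\to H^2_{et}(X,\hat T)\to H^3_{et}(X,\Z)\to H^3_{et}(Y,\Z).\]
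It also gives $H^2(\Gamma,\hat T)=H^3(\Gamma,\Z)$ and $H^2(\langle g\rangle,\hat T)=0$. Finally, apply the first formula to $\Gm$ over $X$ and over $Y$.
\end{proof}

The second formula is a higher-dimensional version of Ono's \cite{Ono87}.

In both corollaries every element of $\ker\Psi$ comes from $H^2_{et}(X,j_*\hat T)$. One might hope that this always holds, so that Tran's description would extend verbatim. It fails for surfaces. The mechanism is the one behind the kernel of the reciprocity map of a normal surface \cite{MSA99}.

\begin{examp}\rm
We work over a finite field, which we enlarge when needed. Let $A'$ be an abelian surface with a point $\tau$ of order two. Let $D'\subset A'$ be a smooth ample curve with $D'+\tau\neq D'$, such that the points of the non-empty set $D'\cap(D'+\tau)$ are rational. Let $D$ be the image of $D'$ in $A=A'/\langle\tau\rangle$. The double covering $A'\to A$ splits at every closed point of $D$, but its restriction to $D$ is geometrically connected.

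Blow up smooth points of $D$ until its strict transform has negative square. Contract this curve to a point $x$ of a normal projective surface $X$ \cite[Theorem 2.9]{Art62}. Take $T=\Gm$ and $U=X\setminus\{x\}$. The double covering defines a class $c\in H^1_{et}(U,\Q/\Z)$. It vanishes at every $v|x$, so $c\in\ker\Psi$.

If $c$ came from $H^2_{et}(X,j_*\Z)=H^1_{et}(X,\Q/\Z)$, the covering would be geometrically trivial over $D$, which it is not. Since $\Sha^2(\Z)=0$ by the Chebotarev theorem, the corresponding character of $Cl_X(T)$ is not induced by any class in $H^2_{et}(X,j_*\hat T)$.
\end{examp}

\section{A Class Number Formula for Reductive Groups}
We use the notation of Theorem \ref{thm_red} and put $N=M^D$ and $\A=\A_K$. Let $\iota:G^{sc}\to G$ be the simply connected cover of the derived group. We quote the following facts.
\begin{itemize}
\item[(a)] $H^1(K_v,G^{sc})=1$ for finite $v$, and $G^{sc}$ satisfies the Hasse principle \cite[Theorems 6.4 and 6.6]{PR94}, \cite{BT87}, \cite{Har75}. The $K$-points of a torus are dense in the product of its points over the archimedean completions \cite[Section 7.3]{PR94}.
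\item[(b)] If every $G_1(K_S)$ is non-compact, then $G^{sc}(K)G^{sc}(K_S)$ is dense in $G^{sc}(\A)$ \cite[Theorem 7.12]{PR94}, \cite{Pra77}.
\item[(c)] There is a central extension $1\to Z\to H\to G\to1$ with $Z$ an induced torus and $H^{der}=G^{sc}$. For finite $v$ there is a surjective Kottwitz homomorphism $\kappa_G:G(K_v)\to(M_{I_v})^{\varphi_v}$, functorial in $G$ and compatible with unramified base change. Its kernel is $P_v\,\iota(G^{sc}(K_v))$. For a torus, the kernel is the group of integral points of the connected N\'eron model \cite[Chapters 2 and 11]{KP23}.
\end{itemize}

Put $Q=H/H^{der}$. The sequence $0\to X_*(Z)\to X_*(Q)\to M\to0$ dualizes to $0\to N\to\hat Q\otimes\Q/\Z\to\hat Z\otimes\Q/\Z\to0$. Over any field $F\supset K$, the invariants of the last term are $\hat Z^{G_F}\otimes\Q/\Z$, and they lift to invariants of $\hat Q\otimes\Q$. Therefore
\begin{equation}\label{eqn_kernel}
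H^1(F,N)=\ker\big(H^2(F,\hat Q)\to H^2(F,\hat Z)\big).
\end{equation}
Since $G(K_v)=H(K_v)/Z(K_v)$, Theorem \ref{thm_TN} now gives a pairing of $G(K_v)$ with $H^1(K_v,N)$. It defines a map $G(K_v)\to H_1(D_v,M)\to\cH_v$, whose image is $\mathcal R_v$. If $v$ is not real, then $H(K_v)\to Q(K_v)$ is onto by (a). In that case only the zero class kills $G(K_v)$, and the image is all of $\cH_v$.

The next lemma is known; compare \cite{Dem11} and \cite{LL15}. We include a proof in the form we need.

\begin{lemma}\label{lemma_char}
\leavevmode
\begin{enumerate}
\item The group $\mathcal A=G(\A)/G(K)\iota(G^{sc}(\A))$ is isomorphic to $Q(\A)/Q(K)Z(\A)$. Its group of continuous characters of finite order is $H^1(K,N)/\Sha^1(N)$.
\item For finite $v$, a class $c\in H^1(K_v,N)$ kills $P_v$ if and only if it is unramified.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $H\to G$ is surjective on rational and on adelic points. By (a) and Lang's theorem, $H(\A)/H(K)G^{sc}(\A)\to Q(\A)/Q(K)$ is bijective. This gives the first assertion. The second follows from Theorem \ref{thm_TN} and \eqref{eqn_kernel}, because $\Sha^2(\hat Z)=0$ for an induced torus.

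(2) The group $X_*(Z)_{I_v}$ is torsion free, so it injects into $X_*(Q)_{I_v}$. Hence the preimage of $\ker\kappa_G$ in $H(K_v)$ is $Z(K_v)\ker\kappa_H$. Moreover $\ker\kappa_H$ maps onto $\ker\kappa_Q$. By \eqref{eqn_kernel}, we may therefore assume $G=Q$.

Let $F_n/K_v$ be the unramified extension of degree $n$. The class $c$ is unramified if and only if it dies over some $F_n$, that is, if and only if it kills the norms from some $Q(F_n)$. These norms contain $\ker\kappa_Q$, by Lang's theorem and Hensel's lemma. Conversely, suppose that $c$ has order $e$ and kills $\ker\kappa_Q$. Let $n_0$ be the order of $\varphi_v$ on $X_*(Q)_{I_v}$. Then $\kappa_Q$ sends the norms from $Q(F_{en_0})$ into $e\,\kappa_Q(Q(K_v))$. So $c$ kills them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_red}]
Let $\mathcal A_\cP$ be the quotient of $\mathcal A$ by the image of $G(K_S)\cP$. It is finite by Theorem \ref{thm_TN}(3) for $Q$, and the class set surjects onto it. By Lemma \ref{lemma_char}, $\mathcal A_\cP^D$ is the group of classes in $H^1(K,N)$ which are unramified outside $S$ and kill $G(K_S)$, taken modulo $\Sha^1(N)$. Such classes die over $E$. Inside $H^1(\cG,N)$ they form the annihilator of the denominator of \eqref{eqn_red}, while $\Sha^1(N)$ is the annihilator of the numerator. So $\mathcal A_\cP$ is the right side of \eqref{eqn_red}.

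Suppose every $G_1(K_S)$ is non-compact. By (b), for each $g\in G(\A)$ the normal subgroup $\iota(G^{sc}(\A))$ lies in $G(K)\cdot gG(K_S)\cP g^{-1}$. So every double coset is stable under this subgroup, and \eqref{eqn_red} is bijective.

Suppose some $G_1(K_S)$ is compact. The image of $\Gamma_0=G(K)\cap G(K_S)\cP$ in $G_1(\A)$ is discrete and relatively compact. So it is finite, say of order $e$. For almost all $u$ the group $P_u$ is hyperspecial. Replace it by an Iwahori subgroup $J_u\subset P_u$. The new double cosets inside the old trivial one are in bijection with $\Gamma_0\backslash P_u/J_u$. The set $P_u/J_u$ maps equivariantly onto the set of Borel subgroups of the reduction of $G_1$ at $u$, which has more than $[\F_u]$ elements. So the new class number exceeds $[\F_u]/e$, and this is unbounded as $u$ varies. The right side of \eqref{eqn_red} does not depend on $\cP$, so the map is not always bijective.
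\end{proof}

\begin{thebibliography}{MSA99}
\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).
\bibitem[Bor24]{Bor24} M. Borovoi, \emph{The defect of weak approximation for a reductive group over a global field}, arXiv:2406.08017.
\bibitem[BT87]{BT87} F. Bruhat and J. Tits, \emph{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo 34 (1987).
\bibitem[Con12]{Con12} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).
\bibitem[Dem11]{Dem11} C. Demarche, \emph{Le d\'efaut d'approximation forte dans les groupes lin\'eaires connexes}, Proc. London Math. Soc. 102 (2011).
\bibitem[Dri12]{Dri12} V. Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math. J. 12 (2012).
\bibitem[Eke90]{Eke90} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--89, Birkh\"auser, 1990.
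\bibitem[GA10]{GA10} C. Gonz\'alez-Avil\'es, \emph{On N\'eron--Raynaud class groups of tori and the capitulation problem}, J. reine angew. Math. 648 (2010).
\bibitem[GA13]{GA13} C. Gonz\'alez-Avil\'es, \emph{Abelian class groups of reductive group schemes}, Israel J. Math. 196 (2013).
\bibitem[GS22]{GS22} T. Geisser and T. Suzuki, \emph{Special values of $L$-functions of one-motives over function fields}, arXiv:2009.14504.
\bibitem[Har75]{Har75} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. reine angew. Math. 274/275 (1975).
\bibitem[KP23]{KP23} T. Kaletha and G. Prasad, \emph{Bruhat--Tits Theory: A New Approach}, Cambridge Univ. Press, 2023.
\bibitem[KS09]{KS09} M. Kerz and A. Schmidt, \emph{Covering data and higher dimensional global class field theory}, J. Number Theory 129 (2009).
\bibitem[Lan97]{Lan97} R. Langlands, \emph{Representations of abelian algebraic groups}, Pacific J. Math. 181 (1997).
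\bibitem[Lip78]{Lip78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem[LL15]{LL15} J.-P. Labesse and E. Lapid, \emph{Characters of $G$ over local and global fields}, appendix to E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
\bibitem[Mil06]{Mil06} J. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.
\bibitem[Mor22]{Mor22} A. Morin, \emph{Tori over number fields and special values at $s=1$}, arXiv:2210.09102.
\bibitem[MSA99]{MSA99} K. Matsumi, K. Sato and M. Asakura, \emph{On the kernel of the reciprocity map of normal surfaces over finite fields}, $K$-Theory 18 (1999).
\bibitem[Ono61]{Ono61} T. Ono, \emph{Arithmetic of algebraic tori}, Ann. of Math. 74 (1961).
\bibitem[Ono87]{Ono87} T. Ono, \emph{On some class number relations for Galois extensions}, Nagoya Math. J. 107 (1987).
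\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem[Pra77]{Pra77} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).
\bibitem[Tra16]{Tra16} M.-H. Tran, \emph{A formula for the $S$-class number of an algebraic torus}, arXiv:1611.01718.
\bibitem[Wie07]{Wie07} G. Wiesend, \emph{Class field theory for arithmetic schemes}, Math. Z. 256 (2007).
\end{thebibliography}
\end{document}
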